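# Superlinear Newton methods from semismoothness and an error bound alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a globalized generalized Newton method that converges Q-superlinearly whenever the equation is semismooth\* and satisfies a local error bound at a cluster point of the iterates. Solutions may be nonisolated and generalized Jacobians may be singular. Neither strict complementarity nor uniform semismoothness is assumed. Each iteration eventually uses at most $\nu+1\le n$ evaluations, where $\nu$ is the numerical nullity of the Jacobians. This removes the positive-definiteness requirement from the superlinear convergence results of Khanh, Mordukhovich, Phat and Tran. We also prove that the bound $n$ is optimal within a factor of two for deterministic methods, even in convex minimization.

## 1. Introduction

Let $F:\mathbb R^n\to\mathbb R^m$ be locally Lipschitz, and put $S=F^{-1}(0)$ and $r(x)=|F(x)|$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm, and $B(x,t)$ for a closed ball.

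An *oracle call* at $x$ returns $F(x)$ and a matrix $H(x)$, where $H$ is locally bounded. If $F=\nabla\varphi$, it also returns $\varphi(x)$. We consider two conditions at a point $\bar x\in S$, each required for $x$ near $\bar x$:

$$|F(x)-H(x)(x-\bar x)|\le\omega(|x-\bar x|)\,|x-\bar x|,\tag{SS}$$

$$\operatorname{dist}(x,S)\le\kappa\,r(x).\tag{EB}$$

Here $\omega$ is nondecreasing and $\omega(t)\to0$ as $t\downarrow0$. For nonconvex minimization with $F=\nabla\varphi$, we also use the Polyak–Łojasiewicz condition

$$\varphi(x)-\varphi(\bar x)\le\kappa\,r(x)^2.\tag{PL}$$

The map $F$ is semismooth\* at $\bar x$ if and only if (SS) holds for all choices of $H(x)$ in the Clarke Jacobian $\partial F(x)$ [12, Proposition 3.7]. If $F$ is semialgebraic, this holds with $\omega(t)=O(t^p)$ for some $p>0$ [13].

### Previous results

Khanh, Mordukhovich, Phat and Tran [1, Theorems 4.5 and 5.12] prove global and Q-superlinear convergence of a damped Newton method for two classes of problems. The first consists of $C^{1,1}$ functions with positive definite generalized Hessians. The second is

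$$\text{minimize}\quad \tfrac12\langle Ax,x\rangle+\langle b,x\rangle+g(x),\tag{1}$$

with $g$ proper, closed and convex and $A$ positive definite. They assume semismoothness\*, together with either a directional differentiability condition or a small Armijo parameter. They leave superlinear convergence for singular $A$ to future work.

The strongest related results known to me are as follows.

* **Regular solutions.** Later generalized Newton methods obtain fast convergence under metric regularity [2], SCD regularity [3], or tilt stability [4].
* **Error bounds with extra structure.** Nonisolated solutions are covered under smoothness on an active manifold [5], under further hypotheses at the limit [6, 7], or under branchwise error bounds for piecewise smooth equations [8]. Degenerate polyhedral projection is treated in [9].
* **Proximal Newton methods.** These allow degenerate solutions and even Hölder error bounds [10]. However, they keep the nonsmooth term in the subproblem. For (1), that subproblem is a regularized copy of (1).
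* **The closest result.** The SuperPolyak method of Charisopoulos and Davis [11] converges superlinearly, with at most $n$ evaluations per iteration, to an *isolated* zero satisfying (SS) and (EB). For nonisolated zeros it attains order $1+\eta$ under (EB) and *(b)-regularity along $S$*:

$$|r(x)+\langle v,y-x\rangle|\le C|y-x|^{1+\eta}.\tag{2}$$

Condition (2) is required for all $x$ near $\bar x$, the chosen generalized gradients $v$ of $r$ at $x$, and **all** $y\in S$ near $\bar x$.

This is a substantial restriction. *If $S$ is convex and (EB) holds at a relative boundary point $\bar x$ of $S$, then (2) fails there for every choice of generalized gradients.* To see this, take $d=s-\bar x$ with $s\in\operatorname{ri}S$. A supporting hyperplane gives $\operatorname{dist}(\bar x-td,S)\ge ct$ for some $c>0$. Applying (2) at $x=\bar x-td$ with $y=\bar x$ and with $y=\bar x+td$ gives $r(x)=o(t)$, contradicting (EB). Every Lasso problem with more than one solution has such points.

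### What is new

1. Conditions (SS) and (EB) at one cluster point suffice for Q-superlinear convergence, with eventually at most $\nu+1\le n$ oracle calls per iteration (Theorem 1). The method needs neither $\kappa$ nor $\omega$.
2. If $\omega(t)=O(t)$, a variant has order $3/2$ in every dimension. It reaches accuracy $\epsilon$ in $O(n\log\log(1/\epsilon))$ calls, plus a constant (Theorem 2).
3. For (1), positive definiteness of $A$ can be replaced by quadratic growth, and the extra conditions of [1] can be dropped. Each iteration eventually uses at most $1+\dim\ker A$ calls (Corollary 7).
4. No deterministic method is $(n-1)$-step Q-superlinearly convergent under these hypotheses, even for convex functions with a unique minimizer (Theorem 8).

Accumulating linearizations until their rank saturates, with a first-order fallback, is an idea from [11]. The main new ingredient is an acceptance test, reminiscent of Caristi's fixed-point condition. It keeps the distance to the *limit of the sequence* comparable to the residual, so semismoothness is needed only at that point. It also leaves enough slack that a good Newton point can be rejected only if a comparably good point is accepted.

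## 2. The method

### The Newton sweep

Fix any $\tau>0$. Given $x$, put $y_0=x$ and $V_0=\mathbb R^n$. For $j=0,1,\dots$, let $P_j$ be the orthogonal projector onto $V_j$, and put

$$H_j=H(y_j),\qquad s_j=\|H_jP_j\|.$$

Stop if $s_j=0$. Otherwise let $U_j\subset V_j$ be the span of the right singular vectors of $H_jP_j$ with singular values at least $\min\{\tau,s_j\}$. With $\Pi_j$ the orthogonal projector onto $U_j$ and $\dagger$ the pseudoinverse, set

$$y_{j+1}=y_j-(H_j\Pi_j)^\dagger F(y_j),\qquad V_{j+1}=V_j\cap U_j^\perp.\tag{3}$$

The points $y_1,y_2,\dots$ are the *trial points*.

Let $\nu(x)$ be the number of eigenvalues of $(H(x)^TH(x))^{1/2}$ smaller than $\min\{\tau,\|H(x)\|\}$. Then $\nu(x)\le n-1$. If $H(x)\ne0$, then $\dim V_1=\nu(x)$, and each later step lowers the dimension. Thus there are at most $\nu(x)+1$ trial points. If $H(x)$ is invertible with $\|H(x)^{-1}\|\le1/\tau$, the sweep is one ordinary Newton step.

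### Restoration

Restoration starts at $x\notin S$ and returns the first point $z$ it finds with $r(z)\le r(x)/4$. We treat three settings.

**(M) Cocoercive equations.** Here $m=n$, $S\ne\emptyset$, and
$$\langle F(x)-F(y),x-y\rangle\ge\beta|F(x)-F(y)|^2$$
for all $x,y$ and a known $\beta>0$. Restoration iterates $z\leftarrow z-\beta F(z)$. This setting includes globally Lipschitz gradients of convex functions. It also includes $F=I-T$ with $T$ nonexpansive, hence the forward–backward and Douglas–Rachford residuals of convex problems.

**(O) Possibly nonconvex minimization.** Here $F=\nabla\varphi$ and $\varphi$ is bounded below. Restoration iterates $z\leftarrow z-tF(z)$, where $t$ is the largest number in $\{1,\frac12,\frac14,\dots\}$ with
$$\varphi(z-tF(z))\le\varphi(z)-\tfrac t2r(z)^2.$$

**(E) General equations.** Here we assume only $S\ne\emptyset$. For $\ell=1,2,\dots$, restoration examines the finite grid
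$$\Big(x+\frac{r(x)}{\ell}\mathbb Z^n\Big)\cap B(x,\ell r(x)).$$
This last procedure is only of theoretical interest. It shows that monotonicity and variational structure are not needed.

### The algorithm

Choose $x_0$ and $D_0>0$, and write $r_k=r(x_k)$. At iteration $k$:

1. Stop if $r_k=0$. Otherwise perform a sweep from $x_k$.
2. Call a trial point $y$ *admissible* if
$$|y-x_k|+2D_k\,r(y)\le D_kr_k,\tag{A1}$$
$$|y-x_k|\le\sqrt{r_k},\tag{A2}$$
and, in setting (O) only,
$$\varphi(y)\le\varphi(x_k)-r_k^2/D_k.\tag{A3}$$
3. If admissible points exist, let $x_{k+1}$ be one with the smallest residual, and put $D_{k+1}=D_k$.
4. Otherwise obtain $x_{k+1}$ by restoration from $x_k$. Let $D_{k+1}$ be the smallest number in $\{D_k,2D_k,4D_k,\dots\}$ that is at least
$$\Lambda_k=\max\left\{\frac{4|x_{k+1}-x_k|}{r_k},\ \frac{2r_k^2}{\varphi(x_k)-\varphi(x_{k+1})}\right\}.$$
The second entry is present only in setting (O).

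**Theorem 1.** *In each setting the algorithm is well defined and $r_{k+1}\le r_k/2$. Suppose it does not terminate, and let $\nu=\limsup_k\nu(x_k)\le n-1$.*

*(a) In (M), the iterates converge to a zero from every starting point. In (O), $\varphi(x_k)$ decreases, so a cluster point exists if $\{\varphi\le\varphi(x_0)\}$ is bounded. In (E), if $x_0$ is sufficiently close to a zero satisfying (EB), the iterates converge to a zero satisfying (EB).*

*(b) Let $\bar x$ be a cluster point satisfying (SS). Assume (EB) at $\bar x$ in settings (M) and (E), and (PL) at $\bar x$ in setting (O). Then $x_k\to\bar x$, restoration occurs only finitely often, and every sufficiently late iteration uses at most $\nu+1$ oracle calls. With $\rho_k=|x_k-\bar x|$, there is $C$ such that*

$$\rho_{k+1}\le C\,\omega(3\rho_k)^{1/(\nu+1)}\rho_k\qquad\text{for all large }k.\tag{4}$$

*Moreover $r_k\asymp\rho_k$, and in (O) also $\varphi(x_k)-\varphi(\bar x)\asymp\rho_k^2$. All these sequences therefore converge to zero Q-superlinearly.*

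*(c) If in addition $|x-\bar x|\le\kappa r(x)$ near $\bar x$, then (4) holds with exponent $1$ in place of $1/(\nu+1)$.*

When a Hölder exponent $p\in(0,1]$ for $\omega$ is known, the order can be made independent of $\nu$. Replace (3) by the *least-squares sweep*: put $y_0=x$, $\lambda=r(x)^{3p/2}$, and

$$y_j=\operatorname*{argmin}_y\Big\{\lambda|y-x|^2+\sum_{i<j}|F(y_i)+H(y_i)(y-y_i)|^2\Big\},\qquad j=1,\dots,N.\tag{5}$$

Each trial point requires solving one positive definite linear system.

**Theorem 2.** *With the sweep (5), the algorithm is well defined and Theorem 1(a) remains true. Assume the hypotheses of Theorem 1(b), with $\omega(t)=O(t^p)$ and $N\ge\max\{1,3\nu\}$. The choice $N=3n$ always qualifies. Then $x_k\to\bar x$, restoration occurs only finitely often, and*
$$\rho_{k+1}=O(\rho_k^{1+p/2}).$$
*Hence $\rho_k\le\epsilon$ after at most $N\log_{1+p/2}\log(1/\epsilon)+O(1)$ oracle calls as $\epsilon\downarrow0$.*

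## 3. Analysis of one sweep

Fix $L\ge1$, $\mu\in(0,1]$ and an integer $\nu\ge0$. Let $\bar x\in S$ and $\rho=|x-\bar x|>0$. Throughout this section assume that

$$\nu(x)\le\nu,\qquad \min\{\tau,\|H(x)\|\}\ge\mu,\tag{6}$$

and that for all $y\in B(\bar x,3\rho)$,

$$\|H(y)\|\le L,\qquad |F(y)-H(y)(y-\bar x)|\le\varepsilon\rho.\tag{7}$$

We measure a trial point by

$$\Delta(y)=r(y)+\big(|y-x|-\rho\big)_+.\tag{8}$$

Thus a good trial point has a small residual and is not much farther from $x$ than $\bar x$ is. It need not be close to $\bar x$. For either sweep, write $H_j=H(y_j)$ and $e_j=F(y_j)-H_j(y_j-\bar x)$.

**Lemma 3.** *There are $C,\varepsilon_0>0$, depending only on $L,\mu,\nu$, such that for $\varepsilon\le\varepsilon_0$ the sweep (3) has a trial point with*
$$\Delta(y)\le C\varepsilon^{1/(\nu+1)}\rho.$$
*If $|y-\bar x|\le\kappa r(y)$ on $B(\bar x,3\rho)$, the bound improves to $C\varepsilon\rho$, with $C,\varepsilon_0$ also depending on $\kappa$.*

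*Proof.* We may assume $\varepsilon>0$. The case $\varepsilon=0$ follows by letting $\varepsilon\downarrow0$, since there are finitely many trial points.

Put $w=x-\bar x$ and $M_j=(H_j\Pi_j)^\dagger$. Define $a_j$ by
$$y_j-\bar x=P_jw+a_j,$$
so that $a_0=0$. The singular value decomposition of $H_jP_j$ gives
$$M_jH_jP_j=\Pi_j,\qquad \|M_j\|\le1/\min\{\tau,s_j\}.$$
Since $P_{j+1}=P_j-\Pi_j$, formula (3) yields
$$a_{j+1}=a_j-M_j(H_ja_j+e_j).$$
Set $\alpha_j=|a_j|+\varepsilon\rho/L$. Whenever $y_j\in B(\bar x,3\rho)$, it follows that

$$\alpha_{j+1}\le(1+L\|M_j\|)\alpha_j.\tag{9}$$

Take $\delta\in(0,\mu]$, and let $J$ be the first index with $s_J<\delta$. Then $1\le J\le\nu+1$. Also $\|M_0\|\le1/\mu$, and $\|M_j\|\le1/\delta$ for $j<J$. Put
$$\alpha=\frac2\mu\Big(\frac{2L}\delta\Big)^\nu\varepsilon\rho.$$
If $\alpha\le\rho$, induction using (9) gives $\alpha_j\le\alpha$ and $y_j\in B(\bar x,2\rho)$ for all $j\le J$. From
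$$F(y_J)=H_JP_Jw+H_Ja_J+e_J,\qquad y_J-x=a_J-(I-P_J)w,$$
we obtain

$$r(y_J)\le\delta|P_Jw|+L\alpha,\qquad |y_J-x|\le\rho+\alpha.\tag{10}$$

For the first claim, take $\delta=\varepsilon^{1/(\nu+1)}$. Then $\alpha=(2/\mu)(2L)^\nu\delta\rho$. For small $\varepsilon$ we have $\delta\le\mu$ and $\alpha\le\rho$, so (10) applies.

For the second claim, take $\delta=\min\{\mu,1/(2\kappa)\}$, so that $\alpha=O(\varepsilon\rho)$. Since $|P_Jw|\le\kappa r(y_J)+\alpha$, (10) gives $r(y_J)\le2(L+1)\alpha$. ∎

The next proof uses the determinant ("elliptical potential") argument from online least squares; see [14].

**Lemma 4.** *Let $N\ge\max\{1,3\nu\}$, $0<\lambda\le1$ and $N\varepsilon^2\le\lambda$. Then the sweep (5) has a trial point with*
$$\Delta(y)\le C\big(\lambda^{1/3}+\varepsilon^2/\lambda\big)\rho,$$
*where $C$ depends only on $L,\mu,n,N$.*

*Proof.* Put $w_j=y_j-\bar x$ and $G_j=\lambda I+\sum_{i<j}H_i^TH_i$. Suppose that $y_0,\dots,y_{j-1}\in B(\bar x,3\rho)$. Comparing $y_j$ with $\bar x$ in (5) gives

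$$\lambda|y_j-x|^2+\sum_{i<j}|H_iw_j+e_i|^2\le(\lambda+N\varepsilon^2)\rho^2\le2\lambda\rho^2.\tag{11}$$

Hence $|w_j|\le3\rho$, and by induction (11) holds for all $j\le N$. It implies
$$|y_j-x|\le(1+N\varepsilon^2/\lambda)\rho,\qquad \langle G_jw_j,w_j\rangle\le(9+4+2)\lambda\rho^2=15\lambda\rho^2.$$

Let $q_j=\|H_jG_j^{-1/2}\|$. Then $\det G_{j+1}\ge(1+q_j^2)\det G_j$. By (6) and (7),
$$\det G_1\ge\mu^{2n}\lambda^\nu,\qquad \det G_{N+1}\le\big(1+(N+1)L^2\big)^n.$$
So some $j\in\{1,\dots,N\}$ has $q_j\le C\lambda^{-\nu/(2N)}\le C\lambda^{-1/6}$. For this $j$,
$$r(y_j)\le q_j\sqrt{15\lambda}\,\rho+\varepsilon\rho\le C'\lambda^{1/3}\rho.\qquad∎$$

## 4. Proof of Theorems 1 and 2

Until Section 4.3, the argument does not depend on how trial points are generated.

### 4.1. Convergence

First we check that restoration terminates.

In (E), this follows from continuity of $F$ at any zero. In (M), each restoration step $z\mapsto z^+$ satisfies

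$$|z^+-s|^2\le|z-s|^2-\beta^2r(z)^2\qquad(s\in S),\tag{12}$$

so the residual cannot stay above $r(x)/4$. In (O), each step satisfies

$$\varphi(z)-\varphi(z^+)\ge\tfrac12r(z)|z^+-z|\ge\tfrac18r(x)|z^+-z|.\tag{13}$$

An infinite restoration would therefore have finite length and remain in a compact set. There the step sizes $t$ are bounded below, because $F$ is locally Lipschitz. The lengths $t\,r(z)$ would then also be bounded below, a contradiction.

By (A1) and the stopping rule for restoration, $r_{k+1}\le r_k/2$. In particular, every cluster point is a zero, and $\sum_k\sqrt{r_k}<\infty$.

**Lemma 5.** *Let $\bar x$ be a zero satisfying (EB) in (M) or (E), or a cluster point satisfying (PL) in (O). There are a neighborhood $W$ of $\bar x$ and a constant $K$ such that $\Lambda_k\le K$ for every restoration from $x_k\in W$. In (M) and (E), they do not depend on $x_0$.*

*Proof.* In (M), apply (12) with $s$ a zero nearest to $x_k$. This gives
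$$|x_{k+1}-x_k|\le2\operatorname{dist}(x_k,S)\le2\kappa r_k.$$

In (O), monotonicity gives $\varphi(x_{k+1})\ge\varphi(\bar x)$. Summing (13) and using (PL) gives $|x_{k+1}-x_k|\le8\kappa r_k$. The first gradient step decreases $\varphi$ by at least $t_{\min}r_k^2/2$, where $t_{\min}>0$ bounds the step sizes from below near $\bar x$. Thus both entries of $\Lambda_k$ are bounded.

In (E), let $L$ be a Lipschitz constant of $F$ near $\bar x$, and fix an integer $\ell\ge\max\{4L\sqrt n,\kappa+\sqrt n\}$. For $x_k$ near $\bar x$, some zero lies within $\kappa r_k$ of $x_k$. The grid of level $\ell$ contains a point within $\sqrt n\,r_k/\ell$ of that zero, and its residual is at most $r_k/4$. Hence $|x_{k+1}-x_k|\le\ell r_k$. ∎

Consequently,

$$x_k\in W\quad\Longrightarrow\quad|x_{k+1}-x_k|\le\sqrt{r_k}+Kr_k.\tag{14}$$

The residuals at least halve at each iteration. So if one iterate is sufficiently close to $\bar x$, induction using (14) shows that all later iterates remain in a closed ball inside the interior of $W$, and that they converge. This proves part (a) for (E). It also proves $x_k\to\bar x$ in part (b).

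In (M), conditions (12) and (A2) give
$$|x_{k+1}-s|\le|x_k-s|+\sqrt{r_k}\qquad(s\in S).$$
The sequence is therefore bounded. Taking $s$ to be a cluster point shows that it converges. Part (a) for (O) follows from (A3) and (13).

### 4.2. The slack in the acceptance test

Assume now the hypotheses of part (b). By Lemma 5, the numbers $\Lambda_k$ are bounded. Since $D_k$ changes only by doubling, it equals a constant $D$ for all large $k$. From now on $k$ is large.

Every iteration satisfies

$$|x_{k+1}-x_k|\le D(r_k-2r_{k+1}).\tag{15}$$

For an accepted trial point, this is (A1). For restoration, it follows from $|x_{k+1}-x_k|\le Dr_k/4$ and $r_{k+1}\le r_k/4$.

Let $L\ge1$ bound both $\|H\|$ and the Lipschitz constant of $F$ near $\bar x$. Summing (15) over the tail of the sequence gives the upper bound in

$$r_k/L\le\rho_k\le Dr_k.\tag{16}$$

Define
$$\sigma_k=\begin{cases}r_{k+1}&\text{if iteration }k\text{ accepts a trial point},\\ r_k/2&\text{if iteration }k\text{ uses restoration}.\end{cases}$$
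By (16), $\rho_k\le|x_{k+1}-x_k|+Dr_{k+1}$. Inserting (A1) in the first case and the two restoration bounds in the second, we obtain

$$\rho_k\le D(r_k-\sigma_k).\tag{17}$$

In setting (O), iteration $k$ decreases $\varphi$ by at least $r_k^2/D$, and by at least $2r_k^2/D$ if it uses restoration. Considering iterations $k$ and $k+1$ gives

$$\varphi(x_k)-\varphi(\bar x)\ge(r_k^2+\sigma_k^2)/D.\tag{18}$$

Let $\Delta_k$ denote (8) with $x=x_k$.

**Lemma 6.** *There is $C$ such that $\sigma_k\le C\Delta_k(y)$ for all large $k$ and every trial point $y$ of iteration $k$, whether admissible or not.*

*Proof.* If $|y-x_k|>2\rho_k$, then $\Delta_k(y)\ge\rho_k\ge\sigma_k/L$.

Otherwise $y\in B(\bar x,3\rho_k)$, and (A2) holds because $2\rho_k\le2Dr_k\le\sqrt{r_k}$ for large $k$. Three cases remain.

* If $y$ is admissible, then $\sigma_k=r_{k+1}\le r(y)$.
* If $y$ violates (A1), then (17) gives
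$$D\sigma_k\le Dr_k-\rho_k<|y-x_k|-\rho_k+2Dr(y).$$
* If $y$ violates (A3), then (18) and (PL) give
$$\sigma_k^2/D<\varphi(y)-\varphi(\bar x)\le\kappa r(y)^2.$$

Each case yields the claim. ∎

### 4.3. The rates

By (SS), condition (7) holds at $x=x_k$ with $\varepsilon_k=3\omega(3\rho_k)\to0$. By (16),
$$\|H(x_k)\|\ge r_k/\rho_k-\varepsilon_k\ge1/(2D).$$
Thus (6) holds for large $k$ with $\mu=\min\{1,\tau,1/(2D)\}$.

For the sweep (3), Lemmas 3 and 6 give
$$\sigma_k\le C\varepsilon_k^{1/(\nu+1)}\rho_k=o(r_k).$$
This excludes $\sigma_k=r_k/2$, so restoration eventually ceases. Then $\rho_{k+1}\le Dr_{k+1}=D\sigma_k$, which proves (4). The comparisons in part (b) follow from (16), (18) and (PL). The second assertion of Lemma 3 proves part (c).

For the sweep (5), we have $\lambda\asymp\rho_k^{3p/2}$ and $\varepsilon_k=O(\rho_k^p)$. Lemmas 4 and 6 give $\sigma_k=O(\rho_k^{1+p/2})$. The same reasoning proves Theorem 2. ∎

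## 5. The problems of Khanh, Mordukhovich, Phat and Tran

**$C^{1,1}$ minimization.** Suppose, as in [1], that the initial level set is bounded and that the generalized Hessian is positive definite on it. Then $\varphi$ is strongly convex near each stationary point in that set (see [1, §3]), so (PL) holds there.

Take $H(x)\in\partial F(x)$. Theorem 1 applies in setting (O) whenever $\nabla\varphi$ is semismooth\* at the limit. If $\tau$ is at most the local strong convexity modulus, then $\nu=0$, and the method is eventually the pure generalized Newton method. Theorem 1 continues to apply when (PL) holds without convexity or isolatedness.

**Quadratic composite problems.** Consider (1) with $A$ symmetric and positive *semidefinite*. Denote its objective by $f$, and assume that its solution set $X^*$ is nonempty. Following [1], choose $\gamma>0$ with $I-\gamma A\succ0$, and put
$$Q=(I-\gamma A)^{-1},\qquad c=\gamma Qb,\qquad F(u)=Qu+c-\operatorname{Prox}_{\gamma g}(u).$$

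The map $F$ is the gradient of the convex function
$$\tfrac12\langle(Q-I)u,u\rangle+\langle c,u\rangle+\gamma e_\gamma g(u),$$
where $e_\gamma g$ is the Moreau envelope. This gradient is $\|Q\|$-Lipschitz, so (M) holds with $\beta=1/\|Q\|$. The affine bijection $u\mapsto Qu+c$ maps $S$ onto $X^*$ [1, Lemma 5.8].

Choose $H(u)\in\partial F(u)$. Let $\tau>0$ be at most the smallest positive eigenvalue of $\gamma A$; if $A=0$, take any $\tau>0$.

**Corollary 7.** *Apply the algorithm with sweep (3) to $F$, from any $u_0$, and put $x_k=Qu_k+c$. Then $x_k$ reaches or converges to a minimizer $\bar x$. Assume that $\partial g$ is semismooth\* at $(\bar x,-A\bar x-b)$ and that, for some $\alpha>0$,*

$$f(x)\ge f(\bar x)+\alpha\operatorname{dist}(x,X^*)^2\qquad\text{near }\bar x.\tag{19}$$

*Then convergence is finite or Q-superlinear, and each sufficiently late iteration uses at most $\min\{n,1+\dim\ker A\}$ oracle calls.*

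*If $g$ is semialgebraic, only (19) is needed, and the order exceeds one. If $g$ is piecewise linear-quadratic, the algorithm terminates at an exact solution without either assumption. This includes Lasso with an arbitrary design matrix.*

*Proof.* Suppose the sequence is infinite. By Theorem 1(a), $u_k\to\bar u\in S$.

The graph of $F$ is an invertible affine image of the graph of $\partial g$. Such maps preserve semismoothness\*, so (SS) holds at $\bar u$.

To verify (EB), take $u$ near $\bar u$, and put $x=Qu+c$ and $z=\operatorname{Prox}_{\gamma g}(u)$. Then $z$ is near $\bar x$, $x-z=F(u)$, and
$$Az+b+\frac{u-z}{\gamma}=\frac1\gamma(I-\gamma A)F(u)\in\partial f(z).$$
Convexity and (19) give $\operatorname{dist}(z,X^*)\le r(u)/(\alpha\gamma)$. Since $\|Q^{-1}\|\le1$,
$$\operatorname{dist}(u,S)\le\operatorname{dist}(x,X^*)\le\Big(1+\frac1{\alpha\gamma}\Big)r(u).$$

Clarke Jacobians of a convex proximal map are symmetric and lie between $0$ and $I$. Hence $H(u)\succeq Q-I\succeq\gamma A$, and so $\nu(u)\le\dim\ker A$. Theorem 1(b) now applies.

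For semialgebraic $g$, the map $F$ is semialgebraic, so $\omega(t)=O(t^p)$ for some $p>0$ [13].

For piecewise linear-quadratic $g$, the map $F$ is piecewise affine [17, Proposition 12.30]. Piecewise affine maps satisfy (EB) at each zero [18]. Also $F(\bar u+\cdot)$ is positively homogeneous near $0$, so (SS) holds with $\omega=0$. Then (4) forces termination. ∎

If $A\succ0$, condition (19) is automatic, and each late iteration is one Newton step. We thus obtain the conclusion of [1, Theorem 5.12] for the present algorithm, without twice epi-differentiability or a restriction on a line-search parameter.

## 6. A lower bound

A *deterministic local method* chooses queries $z_1,z_2,\dots$, each as a function of the germs of $\varphi$ at the previous queries. It may therefore use values, gradients, entire generalized Hessians, and any other local information. A method that stops is regarded as repeating its last query.

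Let $\mathcal C$ be the class of convex functions $\varphi:\mathbb R^n\to\mathbb R$ with $2$-Lipschitz gradient for which there is a point $\bar x$ such that
$$\varphi(\bar x)=0,\qquad \varphi(x)\ge\frac{|x-\bar x|^2}{128n}\quad\text{for all }x,$$
and $\nabla\varphi$ is semismooth\* at $\bar x$. These functions satisfy (SS), (EB) and (PL). Write
$$E_t=\min_{i\le t}|z_i-\bar x|.$$

**Theorem 8.** *Let $n\ge2$. For every deterministic local method there is $\varphi\in\mathcal C$ such that $E_t>0$ for all $t$ and*
$$\limsup_{t\to\infty}E_{t+n-1}/E_t>0.$$

To compare this with Theorem 1, consider a method that produces $x_k$ after $t_k$ calls, with $|x_k-\bar x|\asymp E_{t_k}$. That is, its iterates are as good as its best queries, up to a constant. Our method has this property when all $E_t>0$: Lemma 6 gives $\rho_{k+1}\le C|y-\bar x|$ for every trial point $y$ of a late iteration $k$.

If late iterations use at most $n/2$ calls, every late block of $n-1$ consecutive calls contains a full iteration. Q-superlinear convergence would then imply $E_{t+n-1}/E_t\to0$. So the worst-case number of calls per iteration must exceed $n/2$, while Theorem 1 achieves $n$.

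The proof uses the resisting oracle of Nemirovski and Yudin [15] for a smoothed maximum, as in [16]. We repeat it at infinitely many scales while preserving convexity and semismoothness\*.

### The model function

Put $q(x)=|x|^2/2$, and let $h$ be the Moreau envelope of $\frac12\|\cdot\|_\infty^2$:
$$h(x)=\frac12\min_{s\ge0}\Big\{s^2+\sum_i(|x_i|-s)_+^2\Big\}.$$
It is convex and homogeneous of degree two, and its gradient is $1$-Lipschitz. The minimizing $s$ satisfies $s=\sum_i(|x_i|-s)_+$, so $s\ge\|x\|_\infty/2$. It follows that

$$|x|^2/(8n)\le h(x)\le q(x),\tag{20}$$

and that

$$\text{setting coordinates with }|x_i|<\|x\|_\infty/2\text{ to zero does not change }h(x).\tag{21}$$

**Lemma 9.** *For each $\varepsilon\in(0,1)$ there is $\theta\in(0,\varepsilon/100]$ with the following property. For all orthogonal matrices $O,O'$ and all $|a|\le2\theta$, there is a convex $\Phi$ with $2$-Lipschitz gradient such that:*

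1. *$\Phi(x)=h(Ox)$ for $|x|\ge1/2$, and $\Phi(x)=h(O'(x-a))$ for $|x|\le3\theta$.*
2. *$\Phi(x)\ge|x-a|^2/(32n)$ for all $x$.*
3. *$|\nabla\Phi(x)-\nabla^2\Phi(x)(x-a)|\le\varepsilon|x-a|$ almost everywhere.*

*Proof.* Constants $C$ depend only on $n$. Let $\eta\in(0,1/2)$ be small.

*Interpolating between $h$ and $q$.* Take a smooth $\zeta:\mathbb R\to[0,1]$ with $|\zeta'|,|\zeta''|\le\eta$, equal to $0$ on one half-line and to $1$ on an opposite half-line. Put $\chi=\zeta^2$, $d=q-h$, and
$$f=h+\chi(\log h)\,d.$$
Near the origin, $f$ equals $h$ or $q$, so $f$ is $C^{1,1}$. Also $f\ge h$.

At almost every $x$, the matrix $G=\nabla^2h(x)$ satisfies $0\preceq G\preceq I$, $Gx=\nabla h$ and $\langle Gx,x\rangle=2h$. Put $b=\nabla h/h$ and $M=(1-\chi)G+\chi I$. Differentiation gives
$$\nabla f=Mx+\chi'd\,b,\qquad \nabla^2f=M+Z,$$
where
$$Z=\chi'(b\nabla d^T+\nabla d\,b^T)+d(\chi''-\chi')bb^T+\frac{d\chi'}hG.$$

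Cauchy–Schwarz for $G$ gives $\langle b,v\rangle^2\le2\langle Gv,v\rangle/h$. Furthermore,
$$0\le d\le Ch,\qquad |\nabla d|\le C\sqrt h,\qquad |\chi'|\le2\eta\sqrt\chi,\qquad|\chi''|\le4\eta.$$
Since $M\succeq G$ and $M\succeq\chi I$, these estimates imply
$$|\langle Zv,v\rangle|\le C\eta\big(\langle Gv,v\rangle+\chi|v|^2\big)\le2C\eta\langle Mv,v\rangle.$$
As $M\preceq I$, for small $\eta$ we conclude that almost everywhere

$$0\preceq\nabla^2f\preceq2I,\qquad|\nabla f(x)-\nabla^2f(x)x|\le C\eta|x|.\tag{22}$$

By (20), suitable choices of $\zeta$ give two such functions $f_0,f_1$ and numbers $\varrho\in(0,1/6)$, $\theta>0$ with
$$f_0=h\ \text{ for }|x|\ge1/2,\qquad f_0=q\ \text{ for }|x|\le3\varrho,$$
$$f_1=q\ \text{ for }|x|\ge\varrho/4,\qquad f_1=h\ \text{ for }|x|\le5\theta.$$
Decrease $\theta$ so that $2\theta\le\eta\varrho$ and $\theta\le\varepsilon/100$.

*Moving the center.* Fix a smooth cutoff $\Gamma$ that equals $1$ near $B(0,1)$ and is supported in the interior of $B(0,2)$. Define
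$$\Phi(x)=\begin{cases}f_0(Ox),&|x|\ge2\varrho,\\ q(x)+\Gamma(x/\varrho)\big(q(x-a)-q(x)\big),&\varrho\le|x|\le2\varrho,\\ f_1(O'(x-a)),&|x|\le\varrho.\end{cases}$$
The formulas agree near the interfaces, and property 1 holds.

In the middle region, the value, gradient and Hessian of $\Phi-q$ are $O(\eta\varrho^2)$, $O(\eta\varrho)$ and $O(\eta)$, respectively. For $|x|\ge\varrho$ we have $|a|\le\eta|x|$, and hence $|x|/2\le|x-a|\le2|x|$. Together with (20) and (22), these facts give properties 2 and 3 for small $\eta$.

They also give $0\preceq\nabla^2\Phi\preceq2I$ almost everywhere. By mollification, $\Phi$ is convex with $2$-Lipschitz gradient. ∎

### Proof of Theorem 8

Suppose the assertion is false for some method. Then for each $\varphi\in\mathcal C$,

$$\text{either }E_t=0\text{ for some }t,\quad\text{or}\quad E_{t+n-1}/E_t\to0.\tag{23}$$

We construct functions $\varphi_k\in\mathcal C$ with minimizers $a_k$, orthogonal matrices $O_k$, radii $R_k>0$, and strictly increasing times $T_k$, such that:

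* $\varphi_k=h(O_k(\cdot-a_k))$ on $B(a_k,R_k)$;
* the first $T_k$ queries on $\varphi_k$ have distance at least $2R_k$ from $a_k$.

Start with $a_0\ne z_1$, $\varphi_0=h(\cdot-a_0)$, $T_0=1$ and $R_0=|z_1-a_0|/2$.

**Step 1: wait for a large improvement.** Let $\theta_k$ correspond to $\varepsilon_k=1/(k+2)$ in Lemma 9. Run the method on $\varphi_k$. There is $t>T_k$ such that
$$R:=\min\{R_k,E_{t-1}/2\}>0,\qquad |z_t-a_k|\le\delta:=\theta_k^{2^n}R.$$
In the first case of (23), take the first time at which $a_k$ is queried. In the second case, use $E_t\to0$ and $\liminf E_t/E_{t-1}=0$.

**Step 2: answer $n$ queries adaptively.** Keep the first $t-1$ answers. Denote the next $n$ queries by $p_1=z_t,p_2,\dots,p_n$. Maintain an interval of radii $[l,u]$, initially $[\delta,R]$.

On receiving $p_j$, choose a unit vector $v_j$ orthogonal to $v_1,\dots,v_{j-1}$ such that
$$p_j-p_1\in\operatorname{span}(v_1,\dots,v_j),\qquad\langle v_j,p_j-p_1\rangle\ge0.$$
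Put $\xi_j(x)=\langle v_j,x-p_1\rangle+3^{-j}\delta$. Answer as follows.

* If $|p_j-a_k|>\sqrt{lu}$, return the germ of $\varphi_k$, and replace $u$ by $\sqrt{lu}$.
* Otherwise return the germ of $h(\xi_1,\dots,\xi_j,0,\dots,0)$, and replace $l$ by $\sqrt{lu}$.

After $n$ queries, $l/u=\theta_k$. Set $b_k=u$ and $B_k=B(a_k,b_k)$. Queries of the first kind lie outside $B_k$, and those of the second kind lie in $B(a_k,\theta_kb_k)$. Also $\delta\le\theta_kb_k$ and $b_k\le R$.

**Step 3: realize the answers.** Let $O_{k+1}$ have rows $v_i^T$, and put
$$a_{k+1}=p_1-\delta\sum_{i=1}^n3^{-i}v_i.$$
Then $|a_{k+1}-p_1|\le\delta/2$ and $|a_{k+1}-a_k|\le2\delta\le2\theta_kb_k$.

Apply Lemma 9 with $O_k$, $O_{k+1}$ and $a=(a_{k+1}-a_k)/b_k$. Define
$$\varphi_{k+1}(x)=\begin{cases}b_k^2\,\Phi\big((x-a_k)/b_k\big),&x\in B_k,\\ \varphi_k(x),&x\notin B_k.\end{cases}$$
The two formulas agree for $b_k/2\le|x-a_k|\le b_k$. So $\varphi_{k+1}$ is convex with $2$-Lipschitz gradient. On $B(a_k,3\theta_kb_k)$ it equals $h(\xi_1,\dots,\xi_n)$.

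For $i>j$ we have $0<\xi_i(p_j)=3^{-i}\delta\le\xi_j(p_j)/3$. By (21), all answers in Step 2 are therefore germs of $\varphi_{k+1}$. The first $t-1$ queries lie outside $B_k$, so their answers are unchanged.

Put $T_{k+1}=t+n-1$ and $R_{k+1}=3^{-n}\delta/2$. Then
$$|p_j-a_{k+1}|\ge\xi_j(p_j)\ge2R_{k+1}.$$
Earlier queries have distance at least $2R-2\delta\ge2R_{k+1}$ from $a_{k+1}$. Moreover,

$$B(a_{k+1},R_{k+1})\subset B(a_k,3\theta_kb_k).\tag{24}$$

It remains to check that $\varphi_{k+1}\in\mathcal C$. Semismoothness\* at $a_{k+1}$ follows from local homogeneity. Growth on $B_k$ follows from Lemma 9.

For growth elsewhere, put $B_{-1}=\mathbb R^n$ and let $x\in B_{i-1}\setminus B_i$ with $0\le i\le k$. The inclusions (24) give $|a_{k+1}-a_i|\le3\theta_ib_i\le|x-a_i|$. Therefore
$$\varphi_{k+1}(x)=\varphi_i(x)\ge\frac{|x-a_i|^2}{32n}\ge\frac{|x-a_{k+1}|^2}{128n}.$$
This completes the induction.

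**Step 4: pass to the limit.** The balls $B_k$ shrink to a point $\bar x$, with $|\bar x-a_k|\le3\theta_kb_k$. The functions $\varphi_k$ converge pointwise to a function $\varphi$ that equals $\varphi_k$ outside $B_k$ and vanishes at $\bar x$. Both $\varphi$ and $2q-\varphi$ are convex, so $\nabla\varphi$ is $2$-Lipschitz. The growth bound also passes to the limit.

For $k\ge1$ and almost every $x\in B_{k-1}\setminus B_k$, Lemma 9 gives
$$|\nabla\varphi(x)-\nabla^2\varphi(x)(x-\bar x)|\le(\varepsilon_{k-1}+6\theta_k)|x-a_k|\le2(\varepsilon_{k-1}+6\theta_k)|x-\bar x|.$$
The action of a Clarke Jacobian on a vector is unchanged if a null set is omitted from its definition [19, Proposition 2.6.4]. Thus (SS) holds for all Clarke Jacobians, and $\varphi\in\mathcal C$.

The first $T_{k+1}$ queries on $\varphi_{k+1}$ lie outside $B_{k+1}$, so they are also the first queries on $\varphi$. Since $|\bar x-a_{k+1}|\le R_{k+1}$, the time $t$ chosen at stage $k$ satisfies, for $\varphi$,
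$$E_t\le\delta,\qquad E_{t+n-1}\ge R_{k+1}=3^{-n}\delta/2>0.$$
This holds at every stage, and $T_k\to\infty$. Both alternatives in (23) fail for $\varphi$, a contradiction. ∎

## 7. Scope

The rates are asymptotic, and the constants obtained in Lemma 3 grow exponentially with $\nu$. For nonisolated zeros with $\omega(t)=O(t^p)$, we prove order $1+p/2$. Whether the full order $1+p$ is attainable with a bounded number of calls under these hypotheses is not settled here. The lower bound concerns deterministic methods and a general modulus $\omega$; it is not claimed for the subclass with $\omega(t)=O(t)$.

## References

1. P. D. Khanh, B. S. Mordukhovich, V. T. Phat, D. B. Tran, *Generalized damped Newton algorithms in nonsmooth optimization via second-order subdifferentials*, arXiv, January 2021; J. Global Optim. (2023).
2. P. D. Khanh, B. S. Mordukhovich, V. T. Phat, D. B. Tran, *Globally convergent coderivative-based generalized Newton methods in nonsmooth optimization*, arXiv:2109.02093.
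3. H. Gfrerer, *On a globally convergent semismooth\* Newton method in nonsmooth nonconvex optimization*, Comput. Optim. Appl.
4. T. T. A. Nghia, N. V. Vo, K. V. H. Vu, *A globally convergent Newton method for nonsmooth optimization in the absence of smooth surrogates*, arXiv:2610.31992.
5. J. Hu, T. Tian, S. Pan, Z. Wen, *On the local convergence of the semismooth Newton method for composite optimization*, arXiv:2211.01127.
6. Y. Wu, P. Wu, Y. Hu, S. Pan, X. Yang, *A globalized semismooth Newton method for prox-regular optimization problems*, arXiv:2509.05765.
7. F. Facchinei, A. Fischer, M. Herrich, *An LP-Newton method: nonsmooth equations, KKT systems, and nonisolated solutions*, Math. Program. 146 (2014).
8. A. Fischer, M. Herrich, A. F. Izmailov, M. V. Solodov, *Convergence conditions for Newton-type methods applied to complementarity systems with nonisolated solutions*, Comput. Optim. Appl. 63 (2016).
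9. C. Ding, F. Feng, X. Li, *Semismooth Newton methods for degenerate polyhedral projection*, arXiv:2607.12551.
10. C.-p. Lee, S. J. Wright, *Revisiting superlinear convergence of proximal Newton-like methods to degenerate solutions*, arXiv:2602.10470.
11. V. Charisopoulos, D. Davis, *A superlinearly convergent subgradient method for sharp semismooth problems*, arXiv:2201.04611.
12. H. Gfrerer, J. V. Outrata, *On a semismooth\* Newton method for solving generalized equations*, SIAM J. Optim. 31 (2021).
13. J. Bolte, A. Daniilidis, A. Lewis, *Tame functions are semismooth*, Math. Program. 117 (2009).
14. Y. Abbasi-Yadkori, D. Pál, C. Szepesvári, *Improved algorithms for linear stochastic bandits*, NeurIPS (2011).
15. A. S. Nemirovski, D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.
16. C. Guzmán, A. Nemirovski, *On lower complexity bounds for large-scale smooth convex optimization*, J. Complexity 31 (2015).
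17. R. T. Rockafellar, R. J-B. Wets, *Variational Analysis*, Springer, 1998.
18. S. M. Robinson, *Some continuity properties of polyhedral multifunctions*, Math. Programming Stud. 14 (1981).
19. F. H. Clarke, *Optimization and Nonsmooth Analysis*, Wiley, 1983.
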